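# A one-line formula for the missing relation among the spectra of a quadratic vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudryashov and Ramírez found the fifth and last relation among the spectra of a quadratic vector field on $\mathbb C^2$. It is a polynomial with 996 monomials, obtained by computer elimination. We write it in one line and prove their theorems by hand, including irreducibility, completeness, the symmetric form, and the absence of new index theorems. The idea is to use the divergence of the field as a coordinate. Prescribing the finite spectra then amounts to intersecting a line with a conic.

## 1. Introduction

### Setting

Let $\mathcal V$ be the set of quadratic vector fields $v=P\partial_x+Q\partial_y$ on $\mathbb C^2$ that have four isolated zeros and an invariant line at infinity with three singular points. It is Zariski open and dense among quadratic fields. The singular points may be numbered in any order.

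Let $t_k,d_k$ be the trace and determinant of the Jacobian matrix of $v$ at its $k$-th zero. Let $P_2,Q_2$ be the quadratic parts of $P,Q$, and put
$$F(w)=P_2(1,w),\qquad G(w)=wP_2(1,w)-Q_2(1,w).$$
After a linear change of coordinates, $\deg G=3$. The singular points at infinity are then the roots $w_j$ of $G$, and their characteristic numbers are $\lambda_j=F(w_j)/G'(w_j)$.

The eleven numbers $(t;d;\lambda)$ form the *extended spectrum* of $v$. They are affine invariants, and all $d_k,\lambda_j$ are nonzero. The product $\Lambda=\lambda_1\lambda_2\lambda_3$ is symmetric in the $w_j$, so it is a regular function on $\mathcal V$.

The Euler–Jacobi [GH], Baum–Bott [BB] and Camacho–Sad [CS] theorems give four *classical relations*:
$$\sum_k\frac1{d_k}=0,\qquad \sum_k\frac{t_k}{d_k}=0,\tag{EJ}$$
$$\sum_k\frac{t_k^2}{d_k}+\sum_j\frac{(\lambda_j+1)^2}{\lambda_j}=16,\qquad \sum_j\lambda_j=1.\tag{BB, CS}$$

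### Previous work

Ramírez [R] proved that generic finite spectra satisfying (EJ) are realized by exactly two affine classes of fields, called twins. He asked for the missing fifth relation.

Kudryashov and Ramírez [KR] found it. Their proofs rely on four computer calculations:

- a Gröbner elimination of six variables out of thirteen (or, alternatively, a direct symbolic solution);
- an irreducibility test for the resulting polynomial;
- an ideal membership test, for its symmetric form;
- a rank computation, to exclude new index theorems.

I know of no other proof. Guillot and Ramírez [GR] treat the more general case of quadratic self-maps of $\mathbb P^2$ with an invariant line. They also use computer algebra, and their relations are not explicit.

### Results

Put
$$D=\sum_k d_k,\qquad T=\sum_k t_k,\qquad s=\sum_k\frac{t_k^2}{d_k},\qquad \rho=sT-\sum_k\frac{t_k^3}{d_k},\qquad K=\prod_j\Big(3-\frac1{\lambda_j}\Big).$$

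**Theorem A.** *Every $v\in\mathcal V$ satisfies $\Phi=0$, where*
$$\boxed{\ \Phi=2DK^2+s(K-s)(T^2-sD)+4T\rho\,(2s-K)+2(s-8)\rho^2.\ }$$

We now pass to the variables of [KR]. Together, (BB) and (CS) say exactly that
$$\prod_j(z-\lambda_j)=z^3-z^2+(9-s)\Lambda z-\Lambda. \tag{1}$$
Setting $z=1/3$ gives
$$K=2/\Lambda+9s-54. \tag{2}$$
With $E=d_1d_2+d_1d_3+d_2d_3$, the relations (EJ) say exactly that
$$d_4=-\frac{d_1d_2d_3}{E},\qquad t_4=\frac{t_1d_2d_3+t_2d_1d_3+t_3d_1d_2}{E}. \tag{3}$$
Let $\mathcal S=\mathbb C[t_1,t_2,t_3,d_1,d_2,d_3]$, and give $t_k,d_k,\Lambda$ the weights $1,2,0$. Substitute (2) and (3) into $\Phi$ and define
$$H=E^3\Lambda^2\,\Phi .$$

**Theorem B.**

(a) *We have $H=H_2\Lambda^2+H_1\Lambda+H_0$ with $H_i\in\mathcal S$ homogeneous of weight 14. The polynomial $H$ is irreducible and vanishes on all extended spectra. Up to a constant factor, it is the only element of $\mathcal S[\Lambda]$ with these two properties.*

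(b) *The relation $H=0$ is independent of the classical relations.*

(c) *The classical relations and $H$ generate the ideal of all elements of $\mathbb C[t,d^{\pm1},\lambda^{\pm1}]$ that vanish on every extended spectrum.*

(d) *There are $\tilde H_0,\tilde H_1,\tilde H_2\in\mathbb C[t_1,\dots,t_4,d_1,\dots,d_4]$, homogeneous of weight 10 and symmetric in the four pairs $(t_k,d_k)$, such that $(d_1d_2d_3)^2\tilde H_i=d_4^4H_i$ whenever (EJ) holds. The polynomial $\tilde H=\sum\tilde H_i\Lambda^i$ can replace $H$ in (b) and (c).*

(e) *Suppose that $R(t;d)=r(\lambda)$ for generic $v\in\mathcal V$, where $R,r$ are rational functions and $r$ is symmetric. Then this identity follows from the classical relations.*

Theorem B contains Theorems 1.1–1.4 of [KR], in the numbering of the arXiv version. By the uniqueness in (a), $H$ is their polynomial up to a constant.

What is new is the closed formula and the proof. The proof needs no computer and uses no result of [KR] or [R]. Its inputs are the four classical relations and basic algebra.

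Some ideas are borrowed. Normalizing three zeros, and looking for $P,Q$ in the pencil of conics through the zeros, come from [R]. Computing a product over the points at infinity as a resultant, and deducing (e) by comparing the two roots of $H$, come from [KR].

*Example.* The field $(x^2+2xy-x)\partial_x+(3y^2-xy-3y)\partial_y$ from [R] has
$$t=(-4,-3,4,\tfrac95),\qquad d=(3,-4,3,-\tfrac{12}5),\qquad \lambda=(\tfrac12,3,-\tfrac52).$$
Thus $(D,T,s,\rho,K)=(-\frac25,-\frac65,\frac{106}{15},-\frac{64}5,\frac{136}{15})$, and indeed $\Phi=0$.

## 2. Coordinates on the space of finite spectra

Let $U\subset\mathbb C^4\times(\mathbb C^*)^4$ be defined by (EJ). By (3), $U$ is isomorphic to the open set $\{d_1d_2d_3E\ne0\}$ of $\mathbb C^6$. One point of $U$ will be used twice:
$$t=(1,2,1,0),\quad d=(1,-1,1,-1),\qquad\text{where }(D,T,s,\rho)=(0,4,-2,-2). \tag{4}$$

At a generic point of $U$ we have $s\neq0$, by (4). The $t_k$ are also distinct, since for fixed $d$ the hyperplane $\sum t_k/d_k=0$ is none of the hyperplanes $t_i=t_j$. Put
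$$a=\rho/s,\qquad x_k=t_k-a,\qquad g(x)=\prod_k(x-x_k)=x^4+c_1x^3+c_2x^2+c_3x+c_4 .$$

**Lemma 1.** *At a generic point of $U$ we have $c_3c_4\ne0$ and*
$$s\,d_k=\frac{g'(x_k)}{x_k},\qquad T=4a-c_1,\qquad sD=c_1^2-\frac{c_3^2}{c_4}. \tag{5}$$
*The functions $s,\rho,T,D$ are algebraically independent on $U$.*

*Proof.* By (EJ), expansion at $z=\infty$ gives
$$\prod_k(z-t_k)\sum_k\frac1{d_k(z-t_k)}=(z^4-Tz^3+\cdots)\Big(\frac s{z^3}+\frac{sT-\rho}{z^4}+\cdots\Big)=sz-\rho+O(1/z).$$
The left side is a polynomial, so it equals $s(z-a)$. Setting $z=t_k$ gives $g'(x_k)/d_k=sx_k$. Since $g'(x_k)\ne0$, we get $x_k\ne0$, hence $c_4\neq0$ and the first formula.

The second formula is immediate. For the third, sum the first over $k$:
$$sD=\sum_k\Big(4x_k^2+3c_1x_k+2c_2+\frac{c_3}{x_k}\Big)=4(c_1^2-2c_2)-3c_1^2+8c_2-\frac{c_3^2}{c_4}.$$

The six functions $s,a,c_1,\dots,c_4$ therefore determine a generic point of $U$ up to renumbering. Since $\dim U=6$, they are algebraically independent. In particular $c_3\not\equiv0$. The last assertion follows from $\rho=sa$ and (5). ∎

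Regard $\Phi$ as a quadratic polynomial in $K$ over the field $\mathbb C(U)$. Let $K_1,K_2$ be its roots in an algebraic closure.

**Lemma 2.** *The elements $s,K_1,K_2$ are algebraically independent over $\mathbb C$.*

*Proof.* Put $u=\rho/T$ and $\eta=T^2/(2D)$. By Lemma 1, $s,u,\eta$ are algebraically independent. Vieta's formulas give
$$K_1+K_2-\tfrac12s^2=\eta\,(4u-s),\qquad K_1K_2-\tfrac12s^3=\eta\,\big(2(s-8)u^2+8su-s^2\big).$$
The ratio of the right sides is a nonconstant rational function of $u$ over $\mathbb C(s)$. So $u$, and then $\eta$, is algebraic over $\mathbb C(s,K_1,K_2)$. This field therefore has transcendence degree 3. ∎

In particular, at a generic point of $U$ the two roots are distinct, and neither equals $0$ or $9s-54$. By (2), $H$ then has two distinct nonzero roots $\Lambda$.

## 3. A field with prescribed spectra

Let $X\subset\mathbb C^7$ be the Zariski closure of the set of points $(t_1,t_2,t_3,d_1,d_2,d_3,\Lambda)$ coming from fields in $\mathcal V$.

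**Proposition 3.** *For a generic point of $U$, both roots $\Lambda$ of $H$ give points of $X$.*

*Proof.* Consider the two conics
$$A=x^2+c_1x+c_2+c_3y+c_4y^2,\qquad B=xy-1.$$
Since $A(x,1/x)=g(x)/x^2$, they meet at the four points $(x_k,1/x_k)$. By (5), the Jacobian determinant of $(A,B)$ at the $k$-th point is
$$xA_x-yA_y=x\,\frac{d}{dx}A(x,1/x)=\frac{g'(x_k)}{x_k}=s\,d_k .$$
For constants $\beta,\delta$, define $v=P\partial_x+Q\partial_y$ by
$$\begin{pmatrix}P\\Q\end{pmatrix}=\begin{pmatrix}\beta&-2c_4\delta\\ \delta&1-2\beta\end{pmatrix}\begin{pmatrix}A\\B\end{pmatrix}.$$
Its divergence is $P_x+Q_y=x+\beta c_1+\delta c_3$. Hence $v$ has four simple zeros, with traces $t_k$ and determinants $d_k$, provided that
$$\beta c_1+\delta c_3=a,\qquad \beta(1-2\beta)+2c_4\delta^2=1/s. \tag{6}$$

*Eliminating $\delta$.* Solve the first equation for $\delta$, and use $c_3^2/c_4=c_1^2-sD$. The second equation becomes
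$$2(a-\beta c_1)^2-(c_1^2-sD)\big(1/s-\beta+2\beta^2\big)=0 .$$
Since $4a-c_1=T$, this is
$$2sD\beta^2-(sD+Tc_1)\beta+D+2a^2-c_1^2/s=0.$$
Multiply by $s^3$, write $\beta=K/s^2$, and use $sa=\rho$ and $sc_1=4\rho-sT$. The left side becomes
$$2DK^2-(s^2D+4T\rho-sT^2)K+s^3D+2s\rho^2-(4\rho-sT)^2=\Phi .$$
So each root $K$ of $\Phi$ gives a solution of (6) with $\beta=K/s^2\ne0$.

*The points at infinity.* We check that this $K$ equals
$$K(v):=\prod_{j=1}^3\Big(3-\frac{G'(w_j)}{F(w_j)}\Big),$$
where the roots $w_j$ of $G$ are counted with multiplicity. By Euler's identity,
$$3F-G'=(\partial_xP_2+\partial_yQ_2)(1,w)=1 .$$
The polynomials $F=\beta c_4w^2-2c_4\delta w+\beta$ and $G$ have the same leading coefficient $\beta c_4\neq0$. The roots $m_1,m_2$ of $F$ have product $1/c_4$.

By (6), $\beta Q-\delta P=B/s$. Taking quadratic parts gives $G(m_i)=-Q_2(1,m_i)=-m_i/(\beta s)$. Therefore
$$\prod_jF(w_j)=(\beta c_4)^3\prod_{i,j}(w_j-m_i)=\beta c_4\,G(m_1)G(m_2)=\frac1{\beta s^2},$$
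and $K(v)=\beta s^2=K$.

Finally, approximate $v$ by fields in the dense set $\mathcal V$. Simple zeros and the quantity $K(\cdot)$ vary continuously near $v$. So the finite spectra of these fields tend to $(t;d)$, and by (2) their values of $\Lambda$ tend to $2/(K-9s+54)$. The limit point lies in $X$. ∎

## 4. Clearing denominators

**Lemma 4.** *The function $H$ belongs to $\mathcal S[\Lambda]$. Its coefficients $H_0,H_1,H_2$ are homogeneous of weight 14 and have no common factor.*

*Proof.* The weights of $\Phi$ and $E$ are 2 and 4, so $H$ has weight 14. By (3), the only possible poles of $\Lambda^2\Phi$ lie along $d_1d_2d_3E=0$.

*There are no poles along $d_1d_2d_3=0$.* Let $\{i,j,k,l\}=\{1,2,3,4\}$, and divide $z^m$ by $(z-t_k)(z-t_l)$. The remainder has degree at most 1, so by (EJ) it contributes nothing to $\sum_n t_n^m/d_n$. Hence, on $U$,
$$s,\ \rho\ \in\ \frac1{d_i}\,\mathbb C[t_1,\dots,t_4]+\frac1{d_j}\,\mathbb C[t_1,\dots,t_4]\qquad\text{for any } i\ne j. \tag{7}$$
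The only denominator in (3) is $E$. So the choice $\{i,j\}=\{2,3\}$ shows that $\Phi$ has no pole along $d_1=0$. The same holds for $d_2$ and $d_3$.

*The pole along $E=0$ has order at most 3.* Along $E=0$, the functions $t_4,d_4$ have at most simple poles, and $t_4/d_4=-\sum_{k\le3}t_k/d_k$ has none. So $D,T,s,K$ have at most simple poles. The same is true of $\rho$, in which the terms $t_4^3/d_4$ cancel, and of $T^2-sD$, in which the terms $t_4^2$ cancel. Thus each of the four terms of $\Phi$ in Theorem A is a product of three factors with at most simple poles. Hence $H$ is a polynomial.

*There is no common factor.* We have
$$H_0=8E^3D=8E^2(d_1+d_2)(d_1+d_3)(d_2+d_3).$$
At the point (4), $d_1+d_2=0$ and $\Phi=-16$ for every $K$. So $d_1+d_2$ does not divide $H$. By symmetry, neither does $d_1+d_3$ or $d_2+d_3$.

For the irreducible factor $E$, consider the curve in $U$ given by
$$t=(1,0,0,-z),\qquad d=(1,b,b,z),\qquad b=-\frac{2z}{1+z}.$$
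On it $s=1+z$, $T=1-z$, $\rho=0$ and $sD=T^2$, so $\Phi=2DK^2$. As $z\to\infty$, we have $D\sim z$, $K\sim9z$ and $E\sim-4/z$. Thus $(t_1,t_2,t_3,d_1,d_2,d_3)$ tends to the point $(1,0,0,1,-2,-2)$ of $\{E=0\}$, while $H\to-64\cdot162\,\Lambda^2$. So $E$ does not divide $H$. ∎

## 5. Proof of the theorems

**Theorem A and part (a).** No three zeros of a field in $\mathcal V$ are collinear, since otherwise the field would vanish on a line. So an affine map moves the first three zeros to $(0,0),(1,0),(0,1)$. The quadratic fields vanishing at these points form a vector space of dimension 6, and $X$ is the closure of its image under a rational map. Hence $X$ is irreducible and $\dim X\le6$. In particular, some irreducible $h\in\mathcal S[\Lambda]$ vanishes on $X$.

Let $f\in\mathcal S[\Lambda]$ be any polynomial vanishing on $X$. By Proposition 3, over a generic point of $U$ it vanishes at the two distinct roots of $H$. So $H$ divides $f$ in $\mathbb C(U)[\Lambda]$. By Lemma 4 and Gauss's lemma, $H$ divides $f$ in $\mathcal S[\Lambda]$.

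Taking $f=h$ shows that $H$ is a constant multiple of $h$. Thus $H$ is irreducible and generates the ideal of $X$. This proves (a). It also proves Theorem A, because $E\Lambda\ne0$ for every field in $\mathcal V$.

**Part (b).** By (1), every $(t;d;\Lambda)\in U\times\mathbb C^*$ comes from a solution of the classical relations. Over a generic point of $U$, only two values of $\Lambda$ satisfy $H=0$. So $H$ cuts the dimension of the solution set from 7 to 6.

**Part (c).** The monomials $\lambda_1^i\lambda_2^j$ with $0\le i\le2$ and $0\le j\le1$ span $\mathbb C[\lambda]$ over the symmetric polynomials. By (1) and (3), any $f\in\mathbb C[t,d^{\pm1},\lambda^{\pm1}]$ is therefore congruent, modulo the classical relations, to
$$\sum_{i\le2,\ j\le1}f_{ij}\,\lambda_1^i\lambda_2^j,\qquad f_{ij}\in\mathcal S\big[\Lambda,\,(d_1d_2d_3E\Lambda)^{-1}\big].$$

Suppose $f$ vanishes on all extended spectra. Take a field whose $\lambda_j$ are distinct. The sum vanishes for all six orderings of them. For each of the three choices of $\lambda_1$ there are two choices of $\lambda_2$, so both polynomials $\sum_if_{ij}z^i$ $(j=0,1)$ have three roots. Hence all $f_{ij}$ vanish at this field.

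Fields with distinct $\lambda_j$ form a Zariski open subset of $\mathcal V$, which is nonempty by the example in §1. So each $f_{ij}$ vanishes on all extended spectra, and is therefore a multiple of $H$.

**Part (d).** We claim that, on $U$, a product of $n\le3$ factors, each equal to $s$ or $\rho$, is a $\mathbb C[t]$-linear combination of terms $\prod_{i\in I}d_i^{-1}$ with $I\subset\{1,2,3,4\}$ and $|I|=n$. This follows by induction: given a term with $|I|\le2$, expand the next factor by (7), using two indices outside $I$.

Now $\Lambda^2\Phi$ is a polynomial of total degree 3 in $s,\rho$, with coefficients in $\mathbb C[D,T,\Lambda]$. By the claim, the coefficients of $1,\Lambda,\Lambda^2$ in
$$-d_1d_2d_3d_4\,\Lambda^2\Phi$$
are restrictions to $U$ of polynomials in $(t;d)$. As functions on $U$, they are symmetric and homogeneous of weight 10. We may therefore take the weight 10 parts of these polynomials and average over $S_4$. This gives $\tilde H_0,\tilde H_1,\tilde H_2$.

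Since $d_4E=-d_1d_2d_3$, we have $(d_1d_2d_3)^2\tilde H_i=d_4^4H_i$ on $U$. So $\tilde H$ and $H$ differ by a unit modulo (EJ), and (b) and (c) hold for $\tilde H$ as well.

**Part (e).** Since $r$ is symmetric, (1) and (2) give $r(\lambda)=\tilde r(s,K)$ for a rational function $\tilde r$. This step uses only (BB) and (CS).

By hypothesis, $R=\tilde r(s,K)$ holds generically on $X=\{H=0\}$. It thus holds for both roots of $\Phi$ over a generic point of $U$:
$$\tilde r(s,K_1)=R=\tilde r(s,K_2).$$
By Lemma 2, $\tilde r$ does not depend on its second argument. Consequently $R=\tilde r(s)$ is an identity on $U$, so it follows from (EJ). The identity $\tilde r(s)=r(\lambda)$ follows from (BB) and (CS). Together they give $R=r$. ∎
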